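\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Heisenberg categories inside affine Kac--Moody 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defined}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
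\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lead}{lt}

\begin{document}

\begin{abstract}
For every untwisted affine Lie algebra of type ADE and every integer $\ell$, we construct a monoidal functor from the zigzag Heisenberg category of central charge $\ell$ to the homotopy category of the Khovanov--Lauda--Rouquier 2-category at level $\ell$. In characteristic zero it is fully faithful once the bubbles of degree zero are specialized to scalars. This categorifies the inclusion of the Heisenberg subalgebra in Drinfeld's loop realization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum affine algebra has two presentations. The one due to Drinfeld and Jimbo is categorified by the 2-category $\cU$ of Khovanov--Lauda \cite{KL3} and Rouquier \cite{Ro}. The other is the loop realization \cite{Dr,Be}. It exhibits a Heisenberg subalgebra whose generators satisfy, at level $\ell$,
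\begin{equation}\label{drinfeld}
[h_{i,m},h_{j,n}]=\delta_{m,-n}\frac{[m a_{ij}][m\ell]}{m}.
\end{equation}
This subalgebra has been categorified separately. Following Khovanov \cite{Kh}, Cautis and Licata \cite{CL1} treated level one. Savage \cite{Sa} defined categories $\cH_\ell$ for all levels, and Brundan, Savage and Webster \cite{BSW2} determined their morphism spaces and Grothendieck rings. Hill and Sussan \cite{HS}, who constructed a twisted variant, present this line of work as the beginning of a categorification of the loop realization. For that purpose one needs to know that the categorified subalgebra sits inside the categorified algebra. We prove here that it does.

Three earlier results are close to ours. Cautis and Licata \cite{CL2} work in the opposite direction: at level one, they build the remaining loop generators from an integrable Heisenberg action by means of vertex operators. Kleshchev and Muth \cite{KM2} show that the induction powers of an imaginary standard module $\Delta$ of a KLR algebra have affine zigzag algebras as their endomorphism algebras, and they point out that the same relations hold among the upward strands of \cite{CL1}. Their theorem concerns the positive half only, and it is our starting point. Finally, \cite{BSW1} relates actions of Heisenberg categories and of Kac--Moody 2-categories of type A. There the Heisenberg generator is the sum of all the Chevalley functors, so the Heisenberg algebra involved is not the one in \eqref{drinfeld}.

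Let $\sP$ be a finite projective resolution of $\Delta$, regarded as a complex of 1-morphisms of $\cU$, and let $\sQ$ be its dual. For $\widehat{\mathfrak{sl}}_2$, the complex $\sP$ is the cone of the crossing $E_1E_0\to E_0E_1$. Write $\cK$ for the bounded homotopy category of $\cU$ and $\cK_\ell$ for its level $\ell$ part. Let $Z$ be the ring of degree zero endomorphisms of the unit object of $\cH_\ell$. We prove the following.

\begin{thm}
Fix an untwisted affine Dynkin diagram of type ADE, a field $\kk$ and an integer $\ell$.
\begin{enumerate}
\item There is a graded monoidal functor $\Phi\colon\cH_\ell\to\cK_\ell$ sending the two generating objects to $\sP$ and $\sQ$.
\item Suppose that $\kk$ has characteristic zero. For all objects $X,Y$ of $\cH_\ell$ and every weight $\lambda$ of level $\ell$, it induces an isomorphism
\[
\Hom_{\cH_\ell}(X,Y)\otimes_Z\kk\ \cong\ \bigoplus_{m\in\Z}\Hom_{\cK}(\Phi(X)\one_\lambda,\Phi(Y)\one_\lambda[m]).
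\]
In particular, the terms with $m\ne0$ vanish.
\item The complexes $\sP,\sQ$ and the 1-morphisms $E_i,F_i$ of the underlying finite type generate $\cK$ under composition, shifts, cones and direct summands.
\end{enumerate}
\end{thm}

By (1), the Heisenberg category acts on the homotopy category of every 2-representation of $\cU$, at any level and with no integrability assumption. By (2), the diagrammatics of $\cH_\ell$ describe all the morphisms between these complexes. As an application, we embed the perfect derived category of a cyclotomic zigzag wreath algebra in that of any cyclotomic KLR algebra of positive level (Corollary \ref{cyclotomic}). In type A this covers the blocks of Ariki--Koike algebras at roots of unity.

The proof never uses the differential of $\sP$ explicitly. We first show that the sideways crossing $\sP\sQ\to\sQ\sP$ is invertible modulo identity 1-morphisms. The Heisenberg relation then reduces to the non-vanishing of one scalar, and this is forced by the boundedness of $\sP$. For (2) we compute the bubbles formed by $\sP$ by comparing different levels.

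We do not lift the remaining loop relations, those among the real generators $x^\pm_{i,n}$. It would also be interesting to find a similar embedding for the twisted categories of \cite{HS}.

\subsection*{Outline of the paper}
Section \ref{heis} recalls the category $\cH_\ell$, and Section \ref{prelim} collects what we need about KLR algebras and $\cU$. In Section \ref{complexes} we define $\sP$, $\sQ$ and $\Phi$. The relation which makes $\Phi$ well defined is stated there and proved in Section \ref{relations}. Section \ref{bubbles} computes the images of the bubbles. Parts (2) and (3) of the theorem and the application are proved in Section \ref{main}.

\section{The Heisenberg category $\cH_\ell$}\label{heis}

We work over a field $\kk$. Algebras and modules are graded, and $\Hom$ denotes the direct sum of the spaces of homogeneous morphisms of all degrees. We omit grading shifts from the notation and record the degrees of morphisms when they matter.

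Let $I=\{0,\dots,r\}$ be the vertex set of an untwisted affine Dynkin diagram of type ADE, with affine vertex $0$, and put $I'=I\setminus\{0\}$. The simple roots $\alpha_i$ are linearly independent and $(\alpha_i,\alpha_j)=a_{ij}$. Let $Y_+=\sum_i\Z_{\geq0}\alpha_i$. The null root is $\delta=\sum_i d_i\alpha_i$, with $d_0=1$, and $h=\sum_i d_i$ is its height. For an integral weight $\lambda$ put $\lambda_i=(\lambda,\alpha_i)$. The level of $\lambda$ is $\sum_i d_i\lambda_i$.

The zigzag algebra $A$ of \cite{HK} has a basis $\mathcal B$ consisting of orthogonal idempotents $e_i$ of degree $0$, elements $\mathsf a_{ij}\in e_iAe_j$ of degree $1$ for adjacent $i,j$, and elements $c_i\in e_iAe_i$ of degree $2$. Here $i,j\in I'$. We have $\mathsf a_{ij}\mathsf a_{ji}=c_i$, and all other products of basis elements of positive degree vanish. The form $\tr$ which is $1$ on each $c_i$ and $0$ on the other basis elements makes $A$ a symmetric algebra. Let $\{\check b\}$ be the dual basis and put $\omega=\sum_{b\in\mathcal B}b\otimes\check b$. Since the finite diagram is connected, the central elements of degree zero are scalars, and $A/[A,A]$ has as basis the classes of the $e_i$ and the common class of the $c_i$.

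\begin{defined}[\cite{Sa,BSW2}]\label{defH}
The strict graded monoidal category $\cH_\ell$ is generated by objects $\up,\dn$ and morphisms
\[
a,z\colon\up\to\up\quad(a\in A),\qquad s\colon\up\up\to\up\up,\qquad \eta\colon\one\to\dn\up,\qquad\varepsilon\colon\up\dn\to\one
\]
of degrees $\deg a,2,0,\ell,-\ell$, subject to the following relations.
\begin{enumerate}
\item The morphisms $a$ and $z$ define a homomorphism $A[z]\to\End(\up)$.
\item The morphism $s$ satisfies $s^2=1$, the braid relation, and
\[
s(a\otimes1)=(1\otimes a)s,\qquad s(z\otimes1)-(1\otimes z)s=\omega.
\]
\item The morphisms $\eta,\varepsilon$ are the unit and counit of an adjunction.
\item Put $t=(1\otimes1\otimes\varepsilon)(1\otimes s\otimes1)(\eta\otimes1\otimes1)\colon\up\dn\to\dn\up$. The following matrix $\rho$, in which $b\in\mathcal B$ and $0\leq m<|\ell|$, is invertible:
\begin{align*}
\rho=\big(t,\ \varepsilon(bz^m\otimes1)\big)&\colon\up\dn\to\dn\up\oplus\one^{\oplus\ell\dim A}&&\text{if }\ell\geq0,\\
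\rho=\big(t,\ (1\otimes bz^m)\eta\big)&\colon\up\dn\oplus\one^{\oplus|\ell|\dim A}\to\dn\up&&\text{if }\ell\leq0.
\end{align*}
\end{enumerate}
\end{defined}

After cutting by $e_i$ and $e_j$, relation (4) decategorifies to \eqref{drinfeld} for $m=-n=1$, once the generators are multiplied by signs which alternate along the Dynkin diagram. For $\ell=\pm1$ this is the version of the category of \cite{CL1,CL2} built on the ordinary, rather than the skew, zigzag algebra.

Let $A_n$ be the affine zigzag algebra, generated by $A[z]^{\otimes n}$ and the symmetric group $S_n$ subject to the relations in (2). By \cite[Theorem B]{KM2},
\begin{equation}\label{pbw}
A_n=\bigoplus_{w\in S_n}A[z]^{\otimes n}w.
\end{equation}

\begin{prop}[\cite{Sa,BSW2}]\label{Hfacts}
Suppose that $\kk$ has characteristic zero.
\begin{enumerate}
\item There are homogeneous morphisms $\tilde\eta\colon\one\to\up\dn$ and $\tilde\varepsilon\colon\dn\up\to\one$ forming a second adjunction. If $\ell<0$, then $\tilde\varepsilon(1\otimes az^{-\ell-1})\eta=\pm\tr(a)$.
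\item $\End(\one)$ is isomorphic to the symmetric algebra on the graded space $(A/[A,A])[z]$. Thus it is a polynomial ring with $r$ generators of degree zero, which generate $Z$, and $r+1$ generators in each positive even degree.
\item We have $\End(\up^n)=A_n\otimes\End(\one)$ and $\End(\dn^n)=A_n^{\mathrm{op}}\otimes\End(\one)$, where $\End(\one)$ acts to the right of the strands. Also $\Hom(\up^m,\up^n)=0$ for $m\neq n$.
\end{enumerate}
\end{prop}

Parts (2) and (3) are cases of the basis theorem of \cite{BSW2}. The proposition is not used until Section \ref{bubbles}.

\section{Preliminaries}\label{prelim}

\subsection{KLR algebras}
For $\alpha\in Y_+$ let $R_\alpha$ be the KLR algebra \cite{KL1,Ro}, with idempotents $1_\bi$, dots $x_m$ and crossings $\psi_m$. We use the geometric parameters, as in \cite{KM2}. Thus $Q_{ij}(u,v)=1$ if $a_{ij}=0$, and $Q_{ij}(u,v)=\epsilon_{ij}(u-v)$ if $a_{ij}=-1$, where $\epsilon_{ij}=-\epsilon_{ji}=\pm1$. In type $A_1^{(1)}$ we have $Q_{01}(u,v)=-(u-v)^2$.

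We identify a word $\bi$ with the projective module $R_\alpha1_\bi$, so that concatenation is the induction product $\circ$ and $\Hom(\bi,M)=1_\bi M$. We call $\bi$ a word of $M$ if $1_\bi M\neq0$. A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules. We use the same letter for a perfect module and for such a resolution, and write $\Hom^\bullet$ for the complex of morphisms between complexes.

The Mackey theorem \cite[Proposition 2.18]{KL1} gives a natural filtration of $\Res_{\beta_1,\dots,\beta_m}(M_1\circ\cdots\circ M_n)$. There is one layer for each matrix $(\gamma_{pq})$ over $Y_+$ whose row sums are the weights of the $M_p$ and whose column sums are the $\beta_q$. This layer is induced from the outer product of the modules $\Res_{\gamma_{p1},\dots,\gamma_{pm}}M_p$. In particular, if $M$ and $N$ have weights $\alpha$ and $\beta$, the top layer gives a surjection
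\begin{equation}\label{top}
\Res_{\beta,\alpha}(M\circ N)\to N\boxtimes M
\end{equation}
of degree $(\alpha,\beta)$.

\begin{lemma}\label{ends}
Let $M$ be a perfect $R_\alpha$-module with no word beginning in $i$. Then $\Hom^\bullet(M,\bw)$ is acyclic for every word $\bw$ ending in $i$.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be finite dimensional modules of weights $\alpha-\alpha_i$ and $\alpha_i$. By \cite[Theorem 2.2]{LV}, the module $N\circ N'$ is a shift of the module coinduced from $N'\boxtimes N$. Hence
\[
\Ext^m(M,N\circ N')\cong\Ext^m(\Res_{\alpha_i,\alpha-\alpha_i}M,N'\boxtimes N)=0
\]
for all $m$. Now write $\bw=N\circ N'$ with $N,N'$ projective. A given graded piece of $\Hom^\bullet(M,N\circ N')$ is unchanged when we divide $N$ and $N'$ by the submodules generated in sufficiently large degrees. These quotients are finite dimensional.
\end{proof}

\subsection{The 2-category $\cU$}\label{secU}
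Let $\cU$ be the additive, idempotent complete, graded Kac--Moody 2-category with the above parameters, in the cyclic form of \cite{BHLW}. It agrees with the versions in \cite{KL3,Ro}; see \cite{Br1,BHLW}. A \emph{monomial} is a composite of 1-morphisms $E_i$ and $F_i$, and its \emph{length} is the number of factors. We write $\otimes$ for horizontal composition of 2-morphisms and put $\Pi_\lambda=\End(\one_\lambda)$. We use three standard facts.

\smallskip
\noindent\textbf{(U1) Duality.} Every 1-morphism $X$ has a two-sided dual $X^*$, with $E_i^*=F_i$, and the left and right duals $f^*$ of a 2-morphism $f$ agree. If $\bi$ has weight $\alpha$, the cup and cap between $\one_\lambda$ and $E_\bi^*E_\bi\one_\lambda$ have degree $\frac12(\alpha,\alpha)+(\alpha,\lambda)$. Those between $\one_\lambda$ and $E_\bi E_\bi^*\one_\lambda$ have degree $\frac12(\alpha,\alpha)-(\alpha,\lambda)$. The sideways crossing $E_iF_j\to F_jE_i$ is invertible modulo maps factoring through identity 1-morphisms.

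\smallskip
\noindent\textbf{(U2) Bases.} Let $X,Y\colon\lambda\to\mu$ be monomials. For each matching of their endpoints compatible with colors and orientations, choose a diagram in which no strand crosses itself and no two strands cross twice, and choose a point on each strand. Placing arbitrary numbers of dots at these points gives a basis of $\Hom(X,Y)$ over $\Pi_\lambda$, and also over $\Pi_\mu$. This is the non-degeneracy theorem, conjectured in \cite{KL3} and proved in \cite{We}; see also \cite{Du}. In particular
\begin{equation}\label{upward}
\Hom(E_\bi\one_\lambda,E_\bj\one_\lambda)=\Hom(\bi,\bj)\otimes\Pi_\lambda=\Pi_\mu\otimes\Hom(\bi,\bj),
\end{equation}
and the morphism categories of $\cU$ are Krull--Schmidt.

\smallskip
\noindent\textbf{(U3) Bubbles.} Let $O_i^\lambda(u)$ be the series in which the coefficient of $u^{-n-1}$ is the clockwise $i$-bubble with $n$ dots in the region $\lambda$, fake bubbles included. Then
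\[
O_i^\lambda(u)=\mathsf c_{i,\lambda}u^{-\lambda_i}o_i(u),\qquad o_i(u)=1+\sum_{n\geq1}o_{i,n}u^{-n},
\]
where $\mathsf c_{i,\lambda}\in\kk^\times$ and $\deg o_{i,n}=2n$. The algebra $\Pi_\lambda$ is the polynomial ring on the $o_{i,n}$. Write $[u^k]$ for the coefficient of $u^k$, and let $\varphi$ be a polynomial. Closing an $i$-strand on the right, with $\lambda$ outside the resulting loop, has the effect
\begin{equation}\label{closing}
\varphi(x)\mapsto[u^{-1}]\,\varphi(u)O_i^\lambda(u),\qquad
\psi\,(1\otimes\varphi(x))\mapsto\pm[u^{-1}]\,\frac{\varphi(u)O_i^\lambda(u)}{u-x}
\end{equation}
on endomorphisms of $E_i$ and $E_iE_i$. On $E_j\one_\lambda$ we have the bubble slide
\begin{equation}\label{slide}
1\otimes O_i^\lambda(u)=O_i^{\lambda+\alpha_j}(u)\otimes r_{ij}(u,x)
\end{equation}
for some $r_{ij}\in\kk[x](\!(u^{-1})\!)$. Neither $r_{ij}$ nor the sign in \eqref{closing} depends on $\lambda$. The mirror images of these statements hold for closing on the left, with the counterclockwise series $O_i^\lambda(u)^{-1}$ in place of $O_i^\lambda(u)$. See \cite{KL3,BHLW}.

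\subsection{Complexes}
Let $\cK$ be obtained from $\cU$ by replacing each morphism category with its bounded homotopy category. The duality in (U1) extends to $\cK$ with the usual Koszul signs. Let $\cK_\ell$ be the monoidal category of families $(X\one_\lambda)$, indexed by the weights $\lambda$ of level $\ell$, where $X\one_\lambda$ is a finite direct sum of 1-morphisms of $\cK$ with source $\lambda$.

The assignment $\bi\mapsto E_\bi$ extends to bounded complexes of projective modules. So a perfect module $M$ gives a complex $E_M$, functorially in $M$, and $E_{M\circ N}\cong E_ME_N$.

\section{The complexes $\sP$ and $\sQ$}\label{complexes}

Fix a balanced convex preorder on the positive roots. Let $\Delta=\bigoplus_{j\in I'}\Delta_j$ be the sum of the indecomposable projective objects in the category of semicuspidal $R_\delta$-modules. This is the module denoted by $\Delta_\delta$ in \cite{KM2}. We use only the following properties.

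\begin{prop}[Kleshchev--Muth, McNamara]\label{KM}\
\begin{enumerate}
\item Every word of $\Delta$ begins with $0$.
\item $\Delta_j$ is generated by a vector $v_j$ of a word $\bw^j$ ending in $j$. Evaluation at $v_j$ gives
\[
\End(\Delta_j)\cong1_{\bw^j}\Delta_j\cong\kk[y,c]/(c^2),
\]
where $x_1,\dots,x_{h-1}$ act as $y$ and $x_h$ acts as $y+c$.
\item There are endomorphisms $a,z$ of $\Delta$ and $s$ of $\Delta\circ\Delta$ which induce graded isomorphisms $A_n\cong\End(\Delta^{\circ n})$ for all $n$, with $e_j$ the projection onto $\Delta_j$.
\item $\Delta$ is perfect, and $\Ext^m(\Delta,\Delta)=0$ for $m>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are contained in the description of the semicuspidal algebra in \cite[Section 5]{KM2}. Part (3) is \cite[Theorem A]{KM2}, with the isomorphism constructed there. We have identified $A_n$ with its opposite by reversing the arrows of $A$.

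By \cite{Mc} and \cite[Theorem 3]{KM1}, the algebra $R_\delta$ is properly stratified. The condition on the characteristic in \cite{KM1} is empty here because $d_0=1$. The $\Delta_j$ are the standard modules of the lowest stratum. The kernel of the projective cover of a standard module has a finite filtration by standard modules from higher strata. By downward induction on the stratum, $\Delta$ has a finite projective resolution whose terms after the first are projective covers of simple modules from higher strata. These have no maps to $\Delta$, which proves (4).
\end{proof}

\begin{lemma}\label{mackey}
The nonzero Mackey layers of $\Res_{\delta,\dots,\delta}\Delta^{\circ n}$ are $n!$ copies of $\Delta^{\boxtimes n}$. Moreover $\Ext^m(\Delta^{\circ n},\Delta^{\circ n})=0$ for $m>0$.
\end{lemma}

\begin{proof}
Let $(\gamma_{pq})$ index a nonzero layer. By Proposition \ref{KM}(1), the first nonzero entry of each row involves $\alpha_0$. The first column has sum $\delta$, in which $\alpha_0$ occurs once, so it has a single nonzero entry, equal to $\delta$. Deleting the row and column of that entry and repeating, we see that the matrix is $\delta$ times a permutation matrix. The second claim follows from Frobenius reciprocity, the K\"unneth formula and Proposition \ref{KM}(4).
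\end{proof}

\begin{defined}
Put $\sP=E_\Delta$ and $\sQ=\sP^*$.
\end{defined}

\begin{ex}
In type $A_1^{(1)}$, the module $\Delta$ is $\kk[x_1,x_2]/(x_1-x_2)^2$, supported on the word $01$. Thus $\sP$ is the complex $E_1E_0\to E_0E_1$ with the crossing as differential.
\end{ex}

By \eqref{upward}, Proposition \ref{KM}(3) and Lemma \ref{mackey}, for every weight $\lambda$ we have
\begin{equation}\label{EndP}
\Hom(\sP^n\one_\lambda,\sP^n\one_\lambda[m])=
\begin{cases}A_n\otimes\Pi_\lambda=\Pi_{\lambda+n\delta}\otimes A_n&m=0,\\0&m\neq0.\end{cases}
\end{equation}
Since $(\delta,\delta)=0$, property (U1) gives adjunction morphisms in $\cK_\ell$
\[
\eta\colon\one\to\sQ\sP,\qquad\varepsilon\colon\sP\sQ\to\one,\qquad
\eta'\colon\one\to\sP\sQ,\qquad\varepsilon'\colon\sQ\sP\to\one
\]
of degrees $\ell,-\ell,-\ell,\ell$. So we have morphisms $a,z,s,\eta,\varepsilon$ in $\cK_\ell$ satisfying relations (1)--(3) of Definition \ref{defH}. Define $t$ and $\rho$ from them as in relation (4).

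\begin{theorem}\label{inversion}
The morphism $\rho$ is a homotopy equivalence. Hence there is a graded monoidal functor $\Phi\colon\cH_\ell\to\cK_\ell$ with $\Phi(\up)=\sP$ and $\Phi(\dn)=\sQ$.
\end{theorem}

The proof occupies Section \ref{relations}.

\begin{remark}
We indicate what $\Phi$ does on Grothendieck groups in characteristic zero; this is not used below. By \cite{Mc}, the class of $\Delta_j$ is the imaginary root vector $E_{\delta-\alpha_j}E_j-q^2E_jE_{\delta-\alpha_j}$, which is $h_{j,1}$ up to normalization \cite{Be}. The indecomposable summands of the modules $\Delta^{\circ n}$ are exactly the imaginary standard modules \cite{KM2}. These categorify the imaginary part of a PBW basis \cite{Mc}, which spans the subalgebra generated by the $h_{i,m}$ with $m>0$.
\end{remark}

\section{Proof of the categorical Heisenberg relation}\label{relations}

\subsection{The filtration by length}
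Let $\cI_n$ be the ideal, in each morphism category of $\cU$, of maps which factor through direct sums of monomials of length less than $n$. For a monomial $W$ of length $n$, define an additive contravariant functor
\[
J_W(X)=\Hom(X,W)/\cI_n(X,W).
\]
We apply it to complexes term by term. By (U1), moving the $E$'s of $W$ past its $F$'s changes $J_W$ only by an isomorphism. Filtrations of this kind go back to \cite{KL3}, and the next proof is the usual argument with triangular bases; compare \cite{Br2}.

\begin{lemma}\label{Jbasis}
Let $X,W$ be monomials with source $\lambda$. For any choice of diagrams in {\rm(U2)}, the basis elements in which no strand has both ends on $W$ form a $\Pi_\lambda$-basis of $J_W(X)$.
\end{lemma}

\begin{proof}
Call a strand a cap, a cup or a through strand according as it has two, no or one endpoints at the bottom. Every matching has a diagram of the form $u\,p\,d$ as follows. The diagram $p$ has only through strands, $d$ has no cups, $u$ has no caps, and the through strands of $d$ and $u$ neither cross each other nor carry dots. Choose each factor according to its own matching, and use these diagrams in (U2) for all pairs of monomials.

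We claim that $\cI_n(X,Y)$ is spanned over $\Pi_\lambda$ by the basis elements with fewer than $n$ through strands. These clearly lie in $\cI_n$. For the converse, use induction on $n$ and consider a composite $X\to V\to Y$ with $V$ of length $n-1$. Expand both maps in the basis. Modulo $\cI_{n-1}$, we get a combination of diagrams $u\,p\,p'd$, where $p$ and $p'$ have $n-1$ strands. Expanding $pp'$ in the basis and again discarding terms in $\cI_{n-1}$ leaves basis elements $u\,p''d$ with $n-1$ through strands. This proves the claim.

When $Y=W$ has length $n$, these are exactly the basis elements containing a cup. By (U2), the diagrams for the other matchings may now be chosen arbitrarily.
\end{proof}

In the next lemma we regard $R_\gamma$ as the direct sum of all words of weight $\gamma$, and identify its endomorphism algebra with $R_\gamma$.

\begin{lemma}\label{contract}
Let $M,N$ be perfect modules of weights $\alpha,\beta$, and let $\ba,\bb$ be words of weights $\alpha-\gamma,\beta-\gamma$. If $\gamma\in Y_+$, there are isomorphisms of complexes
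\begin{align}
J_{E_\ba E_\bb^*}(E_ME_N^*\one_\lambda)&\cong
\Hom^\bullet(M,\ba\circ R_\gamma)\otimes_{R_\gamma}\Hom^\bullet(\bb\circ R_\gamma,N)\otimes\Pi_\lambda,\label{J1}\\
J_{E_\bb^*E_\ba}(E_N^*E_M\one_\lambda)&\cong
\Hom^\bullet(M,R_\gamma\circ\ba)\otimes_{R_\gamma}\Hom^\bullet(R_\gamma\circ\bb,N)\otimes\Pi_\lambda.\label{J2}
\end{align}
Each is acyclic if one of its two $\Hom^\bullet$ factors is. If $\gamma\notin Y_+$, the left sides vanish.
\end{lemma}

\begin{proof}
It suffices to give isomorphisms for words $M=\bi$ and $N=\bj$ which are natural in both. Send $f\colon\bi\to\ba\bc$ and $g\colon\bb\bc\to\bj$ to
\[
E_\bi E_\bj^*\xrightarrow{f\otimes g^*}E_\ba E_\bc E_\bc^*E_\bb^*\longrightarrow E_\ba E_\bb^*,
\]
where the second map consists of nested caps. This is natural, and it is balanced over $R_\gamma$ because morphisms slide around caps.

The $R_\gamma$-module $\Hom(\bi,\ba\circ R_\gamma)$ is free. A basis is given by the dotted reduced diagrams $f$ whose last $\hgt\gamma$ strands at the top neither cross each other nor carry dots. Let $f$ run over this basis and $g$ over the usual basis of dotted reduced diagrams. The resulting diagrams are of the type allowed in (U2), and every dotted matching without cups occurs exactly once. So \eqref{J1} follows from Lemma \ref{Jbasis}, and \eqref{J2} is its mirror image. If $\gamma\notin Y_+$ there are no matchings without cups.

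Finally, each $\Hom^\bullet$ factor is a bounded complex of projective $R_\gamma$-modules. It is therefore contractible if it is acyclic.
\end{proof}

\begin{lemma}\label{detect}
Let $C$ be a 1-morphism of $\cK$ such that $J_W(C)$ is acyclic for all monomials $W$ of length greater than $n$. Then $C$ is homotopy equivalent to a bounded complex whose terms are summands of sums of monomials of length at most $n$.
\end{lemma}

\begin{proof}
We may assume that $C$ is minimal, so that its differential $\partial$ lies in the radical. Define the length of an indecomposable 1-morphism to be the least length of a monomial containing a shift of it as a summand. Let $m$ be the largest length of an indecomposable summand of a term of $C$, and suppose that $m>n$. Choose $k$ minimal such that $C^k$ has a summand $Y$ of length $m$, and choose a monomial $W$ of length $m$ containing $Y$.

The map $C^k\to Y\to W$ is a cocycle in $J_W(C)$, because $J_W(C^{k-1})=0$. By hypothesis it equals $g\partial$ modulo $\cI_m$ for some $g\colon C^{k+1}\to W$. Hence $1_Y$ is the sum of a radical morphism and an element of $\cI_m$, both of degree zero. The latter is then invertible, so $Y$ is a summand of a monomial of length less than $m$. This is a contradiction.
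\end{proof}

\subsection{Sideways crossings}
Let $M,N$ be perfect modules of weights $\alpha,\beta$, and let $f\colon N\circ M\to M\circ N$ be a homogeneous map. Bending the two ends labeled $N$ gives its \emph{mate}
\[
f^\flat\colon E_ME_N^*\to E_N^*E_M.
\]
For example, $t=s^\flat$. Restricting $f$ to $N\boxtimes M$ and composing with \eqref{top} gives its \emph{leading term} $\lead(f)\in\End(N\boxtimes M)=\End(N)\otimes\End(M)$.

\begin{lemma}\label{leading}
Let $n=\hgt\alpha+\hgt\beta$. In the homotopy category of $\cU/\cI_n$ there is an isomorphism $\xi^\flat\colon E_ME_N^*\to E_N^*E_M$ with the following property. If $\lead(f)=\sum_k g_k\otimes g'_k$, then
\[
f^\flat=\Big(\sum_k g_k^*\otimes g_k'\Big)\xi^\flat.
\]
\end{lemma}

\begin{proof}
For words $\bi,\bi'$ of weight $\alpha$ and $\bj,\bj'$ of weight $\beta$, the map \eqref{top} is a surjection
\[
\lead\colon\Hom(\bj'\bi,\bi'\bj)\to\Hom(\bj',\bj)\otimes\Hom(\bi,\bi')
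\]
which is natural in all four words. Its kernel consists of the lower Mackey layers. In a diagram from such a layer, apart from diagrams acting within the four blocks, only a proper part of the block $\bj'$ crosses a proper part of the block $\bi$. The other strands become cups and caps in the mate, so the mate lies in $\cI_n$. Hence, modulo $\cI_n$, the mate of a morphism depends only on its leading term.

Let $\xi$ denote the crossing of the two entire blocks. For $g\colon\bj'\to\bj$ and $g'\colon\bi\to\bi'$, both $\xi(g\otimes g')$ and $(g'\otimes g)\xi$ have leading term $g\otimes g'$. It follows that, modulo $\cI_n$, the maps $\xi^\flat\colon E_\bi E_\bj^*\to E_\bj^*E_\bi$ are natural in $\bi$ and $\bj$, and a morphism with leading term $g\otimes g'$ has mate $(g^*\otimes g')\xi^\flat$. Also $\xi^\flat$ is a composite of sideways crossings of single strands, so it is invertible modulo $\cI_n$.

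By naturality all of this extends to complexes. Thus $\xi^\flat$ gives an isomorphism $E_ME_N^*\to E_N^*E_M$ modulo $\cI_n$, and the operation of taking mates factors as
\[
\Hom^\bullet(N\circ M,M\circ N)\xrightarrow{\lead}\End^\bullet(N)\otimes\End^\bullet(M)\to\Hom^\bullet(E_ME_N^*,E_N^*E_M)/\cI_n,
\]
where the second map is $g\otimes g'\mapsto(g^*\otimes g')\xi^\flat$. Now take $H^0$.
\end{proof}

For the rest of this section, fix a weight $\lambda$ of level $\ell$.

\begin{prop}\label{cone}
For every nonempty monomial $W$, the complex $J_W(\Cone(t)\one_\lambda)$ is acyclic. Consequently $\Cone(t)\one_\lambda$ is homotopy equivalent to a bounded complex of finite sums of shifts of $\one_\lambda$.
\end{prop}

\begin{proof}
Suppose first that $W$ has length at least $2h$. The leading term of $s$ has degree zero, so it has the form $\sum\sigma_{ij}e_i\otimes e_j$ with $\sigma_{ij}\in\kk$. By Lemma \ref{mackey}, the only other Mackey layer of $\Res_{\delta,\delta}(\Delta\circ\Delta)$ is the generating submodule $\Delta\boxtimes\Delta$. If some $\sigma_{ij}$ were zero, then $s$ would map $\Delta_i\boxtimes\Delta_j$ into this submodule, and $s(e_i\otimes e_j)$ would lie in $A[z]^{\otimes2}$. This contradicts \eqref{pbw}. So all $\sigma_{ij}$ are nonzero, and $t$ is invertible modulo $\cI_{2h}$ by Lemma \ref{leading}. The functor $J_W$ kills $\cI_{2h}$, which settles this case.

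Now let $W$ be nonempty of length less than $2h$. Up to reordering, $W$ is $E_\ba E_\bb^*$ or $E_\bb^*E_\ba$, where $\ba$ and $\bb$ have a common weight $\delta-\gamma$ and $\gamma\neq0,\delta$. We show that $J_W(\sP\sQ)$ and $J_W(\sQ\sP)$ are both acyclic, using Lemma \ref{contract} with $M=N=\Delta$. We may assume that $\gamma\in Y_+$. By Proposition \ref{KM}(1) and Lemma \ref{ends},
\begin{itemize}
\item $\Hom^\bullet(\bw,\Delta)$ is acyclic unless $\bw$ begins with $0$;
\item $\Hom^\bullet(\Delta,\bw)$ is acyclic unless $\bw$ ends with $0$.
\end{itemize}
If $\gamma$ involves $\alpha_0$, then $\ba$ and $\bb$ are nonempty words without the letter $0$. So the second factor of \eqref{J1} and the first factor of \eqref{J2} are acyclic. If $\gamma$ does not involve $\alpha_0$, the first factor of \eqref{J1} and the second factor of \eqref{J2} are acyclic.

The last assertion is Lemma \ref{detect} with $n=0$.
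\end{proof}

\subsection{Curls}
Write $\Pi=\Pi_\lambda$. By \eqref{EndP} and adjunction, the $\Pi$-linear maps $f\mapsto(f\otimes1)\eta'$ and $f\mapsto(1\otimes f)\eta$ give isomorphisms
\begin{equation}\label{fromone}
A[z]\otimes\Pi\cong\Hom(\one_\lambda,\sP\sQ\one_\lambda),\qquad
A[z]\otimes\Pi\cong\Hom(\one_\lambda,\sQ\sP\one_\lambda).
\end{equation}
There are no morphisms of nonzero homological degree from $\one_\lambda$ to these two complexes. For $f\in A[z]$, define the bubble and the curl
\begin{align*}
T(f)&=\varepsilon(f\otimes1)\eta'\in\Pi,\\
K(f)&=(1\otimes\varepsilon)\big(s(1\otimes f)\otimes1\big)(1\otimes\eta')\in\End(\sP\one_\lambda)=A[z]\otimes\Pi,
\end{align*}
and extend them $\Pi$-linearly. Both maps have degree $-2\ell$. Under \eqref{fromone}, composition with $t$ is the map $K$.

The relations in Definition \ref{defH}(2) give
\begin{equation}\label{curlrel}
K(af)=aK(f),\qquad K(fa)=K(f)a,\qquad K(zf)=zK(f)-\sum_{b\in\mathcal B}b\,T(\check bf).
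\end{equation}
For the second identity one moves $a$ through the crossing and then around the loop, using (U1). The third comes from $s(1\otimes z)=(z\otimes1)s-\omega$. Let $\bar K\colon A[z]\to A[z]$ and $\bar T\colon A[z]\to\kk$ be the reductions modulo the ideal $\Pi_{>0}$ of elements of positive degree.

\begin{lemma}\label{kappa}
There is a nonzero scalar $\kappa$ such that the following hold for $a\in A$ and $n\geq0$.
\begin{enumerate}
\item If $n\geq\ell$, then $\bar K(az^n)=\kappa az^{n-\ell}$ plus terms involving lower powers of $z$.
\item If $n<\ell$, then $\bar K(az^n)=0$ and $\bar T(az^n)=-\kappa\,\delta_{n,\ell-1}\tr(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{curlrel}, the element $\bar K(z^n)$ is central in $A[z]$, and it has degree $2(n-\ell)$. It therefore vanishes for $n<\ell$. For $n\geq\ell$ it equals $\kappa_nz^{n-\ell}+\zeta_nz^{n-\ell-1}$, where $\kappa_n\in\kk$ and $\zeta_n\in A$ has degree two, with $\zeta_\ell=0$. For such $n$, the element $\sum_b b\,\bar T(\check bz^n)$ of $A$ has positive degree. So the third identity in \eqref{curlrel} gives $\kappa_{n+1}=\kappa_n$. Call the common value $\kappa$. This proves (1) and the first half of (2).

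If $\ell>0$, the same identity for $f=z^{\ell-1}$ reads $\kappa=-\sum_b b\,\bar T(\check bz^{\ell-1})$. Multiplying by $a$ and applying $\tr$ gives $\bar T(az^{\ell-1})=-\kappa\tr(a)$. For $n<\ell-1$, the element $\bar T(az^n)$ vanishes for degree reasons.

It remains to show that $\kappa\neq0$. By \eqref{fromone}, the complex $\Hom^\bullet(\one_\lambda,\Cone(t)\one_\lambda)$ has cohomology $\operatorname{coker}K$ in degree zero and none in positive degrees. By Proposition \ref{cone}, it is homotopy equivalent over $\Pi$ to a bounded complex of free $\Pi$-modules of finite rank. The latter complex splits in positive degrees, so its cocycles of degree zero form a summand of a free module of finite rank. Thus $\operatorname{coker}K$ is finitely generated over $\Pi$, and $\operatorname{coker}\bar K$ is finite dimensional. If $\kappa$ were zero, the image of $\bar K$ would lie in $A_{>0}[z]$, which has infinite codimension in $A[z]$.
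\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion}]
We first show that $\Hom(\one_\lambda,\rho)$ is bijective. It is a map of free graded $\Pi$-modules which are bounded below, so by Nakayama's lemma we may work modulo $\Pi_{>0}$. Let $D\subset A[z]$ be the span of the elements $az^m$ with $m<|\ell|$.

If $\ell\leq0$, the reduced map is
\[
A[z]\oplus D\to A[z],\qquad(f,g)\mapsto\bar K(f)+g.
\]
It is bijective by Lemma \ref{kappa}(1). If $\ell>0$, it is
\[
A[z]\to A[z]\oplus\Hom_\kk(D,\kk),\qquad f\mapsto\big(\bar K(f),\ g\mapsto\bar T(gf)\big).
\]
By Lemma \ref{kappa}, the map $\bar K$ is surjective with kernel $D$. The form $\bar T(gf)$ on $D$ is block triangular with respect to the antidiagonal, and its antidiagonal blocks are $-\kappa$ times the trace form of $A$. So this form is non-degenerate, and the reduced map is again bijective.

Let $C=\Cone(\rho)\one_\lambda$. We have shown that $\Hom^\bullet(\one_\lambda,C)$ is acyclic. For nonempty $W$ we have $J_W(\one_\lambda)=0$, so $J_W(C)$ is acyclic by Proposition \ref{cone}. By Lemma \ref{detect}, the complex $C$ is equivalent to a bounded complex of sums of shifts of $\one_\lambda$. Hence $\Hom^\bullet(C,C)$ is acyclic, and $C$ is contractible.
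\end{proof}

\section{The images of the bubbles}\label{bubbles}

In this section $\kk$ has characteristic zero. For $f\in R_\alpha$, let $\Tr_\lambda(f)\in\Pi_\lambda$ be the result of closing all strands of $\sum_\bi1_\bi f1_\bi$ on the right, with outer region $\lambda$. The next lemma compares these closures at two weights, which may have different levels.

\begin{lemma}\label{change}
Let $\chi\colon\Pi_\lambda\to\kk$ and $\chi'\colon\Pi_{\lambda'}\to\kk$ be algebra homomorphisms, not necessarily graded. Suppose that there are polynomials $g_i$ with
\[
\chi(O_i^\lambda(u))=g_i(u)\,\chi'(O_i^{\lambda'}(u))\qquad(i\in I).
\]
Let $G$ be the central element $\sum_\bi1_\bi\prod_m g_{i_m}(x_m)$ of $R_\alpha$. Then for all $f\in R_\alpha$,
\[
\chi(\Tr_\lambda(f))=\chi'(\Tr_{\lambda'}(fG)).
\]
\end{lemma}

\begin{proof}
Use induction on $n=\hgt\alpha$. We may assume that $f\in eR_\alpha e$, where $e$ is the sum of the idempotents of the words ending in a fixed letter $j$. Close the last strand, slide all bubbles to the leftmost region, and apply $\chi$. This defines a map of $R_{\alpha-\alpha_j}$-bimodules
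\[
p_\chi\colon eR_\alpha e\to R_{\alpha-\alpha_j}
\]
with $\chi(\Tr_\lambda(f))=\chi(\Tr_\lambda(p_\chi(f)))$. Define $p_{\chi'}$ in the same way.

The source is generated as a bimodule by the elements $\varphi(x_n)1_\bi$, together with the elements $\psi_{n-1}\varphi(x_n)1_\bi$ for which $i_{n-1}=j$. By \eqref{closing} and \eqref{slide}, their images under $p_\chi$ are
\[
[u^{-1}]\,\varphi(u)\chi(O_j^\lambda(u))\,\mathsf r(u)
\qquad\text{and}\qquad
\pm[u^{-1}]\,\frac{\varphi(u)\chi(O_j^\lambda(u))\,\mathsf r(u)}{u-x_{n-1}},
\]
where $\mathsf r(u)=\prod_{m<n}r_{j,i_m}(u,x_m)$ does not depend on the weight. Since $x_n$ commutes with $R_{\alpha-\alpha_j}$, it follows that $p_\chi(f)=p_{\chi'}(fg_j(x_n))$ for all $f$. Now apply the inductive hypothesis to $p_\chi(f)$ and use that $p_{\chi'}$ is a bimodule map.
\end{proof}

\begin{prop}\label{surjective}
For every $\lambda$ of level $\ell$, the map $\End_{\cH_\ell}(\one)\to\Pi_\lambda$ induced by $\Phi$ is surjective.
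\end{prop}

\begin{proof}
The adjunctions $(\Phi(\tilde\eta),\Phi(\tilde\varepsilon))$ and $(\eta',\varepsilon')$ differ, at each weight, by a homogeneous automorphism of $\sP$. By \eqref{EndP}, such an automorphism is a combination of the $e_i$ with nonzero coefficients. So the image contains all the elements
\[
T_\lambda(f)=\varepsilon(f\otimes1)\eta'\qquad\text{and}\qquad T'_\lambda(f)=\varepsilon'(1\otimes f)\eta\qquad(f\in A[z]).
\]

Suppose first that $\ell\geq0$. Fix $n\geq1$ and $j\in I'$. Choose a weight $\lambda'$ with $\lambda'_i=\lambda_i+n$ for all $i$. Its level is $\ell'=\ell+nh>0$. Let $\chi'$ be the augmentation of $\Pi_{\lambda'}$, and let $\chi$ be any homomorphism which kills the $o_{i,m}$ with $m>n$. We write $o_i(u)$ also for its image under $\chi$. The hypothesis of Lemma \ref{change} holds with
\[
g_i(u)=\mathsf c_{i,\lambda}\mathsf c_{i,\lambda'}^{-1}\,u^no_i(u).
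\]
The element $T_\lambda(f)$ is the alternating sum of the closures of the components of a chain map representing $f$. Multiplication by the central element $G$ on the resolution represents multiplication by $G$ on $\Delta$. Therefore
\begin{equation}\label{transfer}
\chi(T_\lambda(f))=\chi'(T_{\lambda'}(fG))\qquad(f\in\End(\Delta)).
\end{equation}

We evaluate this on $\End(\Delta_j)=\kk[y,c]/(c^2)$. Put $o(u)=\prod_io_i(u)^{d_i}$. By Proposition \ref{KM}(2), the element $G$ acts on $\Delta_j$ as
\[
\gamma\,y^{nh}o(y)\left(1+c\Big(\frac ny+\frac{o_j'(y)}{o_j(y)}\Big)\right),
\]
where $o_j'$ is the derivative and $\gamma\in\kk^\times$ is independent of $\chi$. This expression is a polynomial in $y$ and $c$.

The functional $\chi'T_{\lambda'}$ vanishes outside degree $2\ell'$. Let $p$ and $p'$ be its values on $cy^{\ell'-1}$ and $y^{\ell'}$. We also have $\End(\Delta_j)=\kk[z,c_j]/(c_j^2)$, and the nilradical of this ring is one dimensional in each positive even degree. So $cy^{\ell'-1}$ is a nonzero multiple of $c_jz^{\ell'-1}$, and $p\neq0$ by Lemma \ref{kappa}(2). Equation \eqref{transfer} now gives
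\begin{align*}
T_\lambda(cy^{n+\ell-1})&=\gamma p\,[u^{-n}]\,o(u),\\
T_\lambda(y^{n+\ell})&=\gamma(p'+np)\,[u^{-n}]\,o(u)+\gamma p\,[u^{-n}]\,o(u)\frac{u\,o_j'(u)}{o_j(u)}
\end{align*}
after applying $\chi$. Both sides have degree $2n$, so they involve only the $o_{i,m}$ with $m\leq n$. The values of $\chi$ on these are arbitrary and $\kk$ is infinite. Hence the two identities hold in $\Pi_\lambda$.

Modulo polynomials in the $o_{i,m}$ with $m<n$, we have
\[
[u^{-n}]\,o(u)\equiv\sum_{i\in I}d_io_{i,n},\qquad
[u^{-n}]\,o(u)\frac{u\,o_j'(u)}{o_j(u)}\equiv-n\,o_{j,n}.
\]
By induction on $n$, the image contains $\sum_id_io_{i,n}$ and each $o_{j,n}$ with $j\in I'$. As $d_0=1$, it also contains $o_{0,n}$. This proves the proposition for $\ell\geq0$.

For $\ell<0$, use the mirror image of this argument. Replace $T$ by $T'$, the series $O_i^\lambda$ by their inverses, and $\ell,\ell'$ by their absolute values, and take $\lambda'_i=\lambda_i-n$. The mirror image of Lemma \ref{change} holds by (U3), and the element $G$ has the same form. The only other input is that $T'_{\lambda'}(c_jz^{-\ell'-1})\neq0$. This follows by applying $\Phi$ at level $\ell'$ to Proposition \ref{Hfacts}(1).
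\end{proof}

\section{Main result}\label{main}

\subsection{Full faithfulness}
For a weight $\lambda$ of level $\ell$, the functor $\Phi$ maps $Z$ to the degree zero part of $\Pi_\lambda$, which is $\kk$. We regard $\kk$ as a $Z$-module in this way.

\begin{theorem}\label{ff}
Suppose that $\kk$ has characteristic zero. Let $X,Y$ be objects of $\cH_\ell$ and let $\lambda$ have level $\ell$. Then $\Phi$ induces an isomorphism
\[
\Hom_{\cH_\ell}(X,Y)\otimes_Z\kk\cong\Hom_\cK(\Phi(X)\one_\lambda,\Phi(Y)\one_\lambda),
\]
and $\Hom_\cK(\Phi(X)\one_\lambda,\Phi(Y)\one_\lambda[m])=0$ for $m\neq0$.
\end{theorem}

\begin{proof}
By Proposition \ref{Hfacts}(2) and (U3), the algebras $\End(\one)\otimes_Z\kk$ and $\Pi_\lambda$ are both polynomial rings with $r+1$ generators in each positive even degree. The map between them is graded, and it is surjective by Proposition \ref{surjective}. It is therefore an isomorphism.

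Comparing Proposition \ref{Hfacts}(3) with \eqref{EndP} now proves the theorem for $X=\up^k$ and $Y=\up^n$; both sides vanish if $k\neq n$. A monoidal functor preserves adjunctions, so the theorem holds for $X=\one$ and $Y=\dn^k\up^n$. By repeated use of $\rho$, every object is a summand of a sum of objects $\dn^k\up^n$. So the theorem holds for $X=\one$ and any $Y$. The general case follows from $\Hom(X,Y)\cong\Hom(\one,X^*Y)$. All of these identifications commute with the action of $\End(\one)$ on the right.
\end{proof}

\subsection{Generation}
Let $M$ be an $R_\alpha$-module with $\alpha-\alpha_i\in Y_+$. Let $\partial_iM$ be $\Res_{\alpha-\alpha_i,\alpha_i}M$, regarded as an $R_{\alpha-\alpha_i}$-module. The following triangle lifts the usual formula for the commutator with $F_i$; compare the exact sequences of \cite{KK}. The field is arbitrary here.

\begin{lemma}\label{commutator}
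Suppose that $M$ is perfect and has no word beginning in $i$. Then $\partial_iM$ is perfect, and up to grading shifts there is a distinguished triangle
\[
E_{\partial_iM}\to E_MF_i\to F_iE_M\to E_{\partial_iM}[1].
\]
\end{lemma}

\begin{proof}
The module $\Res_{\alpha_i,\alpha}(M\circ R_{\alpha_i})$ has only its top Mackey layer. Frobenius reciprocity thus gives a map $f\colon R_{\alpha_i}\circ M\to M\circ R_{\alpha_i}$ with leading term $1$. Put $C=\Cone(f^\flat)[-1]$, and let $\mu$ be its target weight.

By Lemmas \ref{leading} and \ref{detect}, we may assume that the terms of $C$ are summands of sums of monomials of length at most $\hgt\alpha$. Such monomials have weight $\alpha-\alpha_i$, so they are of the form $E_\ba$. By \eqref{upward}, we can then regard $C$ as a bounded complex of finitely generated projective $\Pi_\mu\otimes R_{\alpha-\alpha_i}$-modules, namely $\bigoplus_\ba\Hom^\bullet(E_\ba,C)$.

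The complex $\Hom^\bullet(E_\ba,F_iE_M)\cong\Hom^\bullet(E_iE_\ba,E_M)$ is acyclic. The complex $\Hom^\bullet(E_\ba,E_MF_i)\cong\Hom^\bullet(E_\ba E_i,E_M)$ has cohomology $\Pi_\mu\otimes1_\ba\partial_iM$, in degree zero only. So $C$ is a projective resolution of $\Pi_\mu\otimes\partial_iM$. This module is free over $\Pi_\mu$, so $\kk\otimes_{\Pi_\mu}C$ is a finite projective resolution of $\partial_iM$. Uniqueness of projective resolutions gives $C\cong E_{\partial_iM}$.
\end{proof}

\begin{theorem}\label{generation}
Every 1-morphism of $\cK$ is obtained from the identity 1-morphisms, $\sP$, $\sQ$ and the $E_i,F_i$ with $i\in I'$ by composition, shifts, cones and direct summands.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the class of 1-morphisms so obtained. It is closed under duality, so it suffices to show that it contains $E_0$. Fix $j\in I'$ and write $\bw^j=(0,i_2,\dots,i_h)$. Put $M_h=\Delta_j$ and $M_{m-1}=\partial_{i_m}M_m$. All words of these modules begin with $0$, whereas each $i_m$ lies in $I'$. By Lemma \ref{commutator} and downward induction, each $M_m$ is perfect and $E_{M_m}\in\mathcal T$. By Proposition \ref{KM}(2), the module $M_1=1_{\bw^j}\Delta_j$ is free of rank two over $R_{\alpha_0}=\kk[y]$. Thus $E_0$ is a summand of a shift of $E_{M_1}$.
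\end{proof}

Theorems \ref{inversion}, \ref{ff} and \ref{generation} together give the theorem of the introduction.

\subsection{Cyclotomic quotients}
Let $\Lambda$ be a dominant weight of level $\ell>0$. The categories of finitely generated projective modules over the cyclotomic KLR algebras $R^\Lambda_\alpha$ form a 2-representation of $\cU$ which categorifies the integrable module $V(\Lambda)$ \cite{KK,Br1}. By Theorem \ref{inversion}, the category $\cH_\ell$ acts on the sum of their bounded homotopy categories. Every weight of $V(\Lambda)$ has the form $\mu-n\delta$ with $n\geq0$, where $\mu$ is a weight and $\mu+\delta$ is not. Fix such a $\mu$, put $B=R^\Lambda_{\Lambda-\mu}$, and let $V$ be the regular $B$-module.

\begin{corollary}\label{cyclotomic}
Suppose that $\kk$ has characteristic zero. There is a monic polynomial $f$ of degree $\ell$, with coefficients in the center of $A\otimes B$, such that for all $n\geq1$
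\[
\End(\sQ^nV)^{\mathrm{op}}\cong(A_n\otimes B)/(f(z_1)),\qquad
\Hom(\sQ^nV,\sQ^nV[m])=0\quad(m\neq0).
\]
Here $f(z_1)$ is formed using the first factor of $A[z]^{\otimes n}$. Consequently the perfect derived category of $(A_n\otimes B)/(f(z_1))$ embeds as a full triangulated subcategory of that of $R^\Lambda_{\Lambda-\mu+n\delta}$.
\end{corollary}

\begin{proof}
Put $N=n!\,(\ell\dim A)^n$. Repeated use of $\rho$ decomposes $\up^n\dn^n$ into $N$ shifts of $\one$ and a sum of objects ending in $\up$. The latter kill $V$, because $\mu+\delta$ is not a weight. So
\[
\Hom(\sQ^nV,\sQ^nV[m])\cong\Hom(\sP^n\sQ^nV,V[m])
\]
vanishes for $m\neq0$. For $m=0$ it is free of rank $N$ over $B$, with a basis coming from $\End_{\cH_\ell}(\dn^n)$. Since $\End(\one)$ acts on $V$ through $B$, Proposition \ref{Hfacts}(3) shows that $A_n\otimes B\to\End(\sQ^nV)^{\mathrm{op}}$ is surjective.

For $n=1$, the form of $\rho$ shows that the elements $bz^m$ with $b\in\mathcal B$ and $m<\ell$ are a basis over $B$. Hence the kernel contains a unique monic polynomial $f$ of degree $\ell$ over $A\otimes B$. Its commutator with an element of $A\otimes B$ lies in the kernel and has degree less than $\ell$, so it is zero. Thus the coefficients of $f$ are central.

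For general $n$ the kernel contains $f(z_1)$, as $z_1$ acts on the factor $\sQ$ next to $V$. For $w\in S_n$, the element $wf(z_1)w^{-1}$ equals $z_{w(1)}^\ell$ plus terms of lower total degree in $z_1,\dots,z_n$. So by \eqref{pbw}, the quotient $(A_n\otimes B)/(f(z_1))$ is spanned over $B$ by the $N$ basis elements in which every $z_k$ has exponent less than $\ell$. Since $B$ is finite dimensional, comparing dimensions gives the isomorphism. The last assertion is the standard consequence of the vanishing of self-extensions \cite{Ri}.
\end{proof}

In type A over $\mathbb C$, the algebras $R^\Lambda_\alpha$ are the blocks of Ariki--Koike algebras at a root of unity \cite{BK}. At level one in type A a stronger statement is known, namely a derived equivalence with a wreath product, by \cite{Ev} and \cite{CR}.

\section{References}
\def\refname{}

\end{document}
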